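\documentclass[12pt]{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{corollary}[theorem]{\bf Corollary}

\newcommand{\gen}[1]{\left\langle#1\right\rangle}
\newcommand{\nn}{\mathrel{\unlhd}}
\newcommand{\CC}{\mathcal C}
\newcommand{\XX}{\mathcal X}

\begin{document}
\title{The Engel graph of a finite group determines its solubility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Engel graph $\Gamma(G)$ of a finite group $G$ is the directed graph on $G\setminus Z_\infty(G)$ with an edge $x\mapsto y$ whenever $[x,{}_ny]=1$ for some $n$. We prove that if $G$ is soluble and $\Gamma(H)\cong\Gamma(G)$, then $H$ is soluble and, unless $G$ is nilpotent, has the same order and Fitting height as $G$. For an arbitrary finite group, we show that $\Gamma(G)$ and $|G|$ determine the orders of all the terms of the Fitting series, and hence the order of the soluble radical.
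\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. For $x,y\in G$ put $[x,{}_0y]=x$ and $[x,{}_{i+1}y]=[[x,{}_iy],y]$, and write $x\mapsto y$ if $[x,{}_ny]=1$ for some $n\geq 1$. This relation defines a directed graph $\Lambda(G)$ with vertex set $G$. By a theorem of Baer \cite[12.3.7]{rob}, the vertices that receive an edge from every vertex form the Fitting subgroup $F(G)$, and those that send an edge to every vertex form the hypercenter $Z_\infty(G)$. The Engel graph $\Gamma(G)$ is the subgraph induced on $G\setminus Z_\infty(G)$.

This graph was introduced by Detomi, Lucchini and Nemmi \cite{dln}; undirected versions were considered by Abdollahi \cite{abd} and Cameron \cite{cam}. Its connectivity is now well understood. The paper \cite{dln} reduces the question of strong connectivity to almost simple groups, these are treated in \cite{ls1,dms}, and an absolute bound on the diameter is proved in \cite{ls2}.

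A basic question about any graph attached to a group is which properties of the group can be recovered from the isomorphism type of the graph. For the non-commuting graph, Abdollahi, Akbari and Maimani asked this about simplicity, nilpotency and solubility (see \cite{aam} and \cite[Problem 16.1]{kou}). Simple groups are determined by their non-commuting graphs \cite{sw}, but the order of a group is not \cite{mog}, and to our knowledge the question about solubility is open.

For the Engel graph, Baer's theorem shows at once that nilpotency can be recognized; see \cite{glm}, where this problem is surveyed for several graphs. Abdollahi \cite{abd} proved that $G$ is soluble if it has no $16$ pairwise non-adjacent elements, a condition which is sufficient but not necessary. Cameron, Chakraborty, Nath and Nongsiang \cite{ccnn} compared the directed and undirected graphs of groups of small order, and showed that the undirected graph does not determine the directed one. We know of no earlier result that recovers from $\Gamma(G)$ any term of the Fitting series beyond the first.

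Our first main result is that the Engel graph recognizes solubility.

\begin{theorem}\label{main}
Let $G$ and $H$ be finite groups with $\Gamma(G)\cong\Gamma(H)$. If $G$ is soluble, then $H$ is soluble. If moreover $G$ is not nilpotent, then $G$ and $H$ have the same order and the same Fitting height.
\end{theorem}

We deduce this from a theorem about arbitrary finite groups. Let $F_i(G)$ be the $i$-th term of the upper Fitting series and let $R(G)$ be the soluble radical. A Sylow system of a soluble group is a choice of a Hall $p'$-subgroup for every prime $p$. By a \emph{system normalizer} of $G$ we mean the normalizer in $G$ of a Sylow system of $R(G)$; for soluble $G$ this is the usual notion of P.~Hall. Observe that $\Lambda(G)\cong\Lambda(H)$ if and only if $\Gamma(G)\cong\Gamma(H)$ and $|G|=|H|$.

\begin{theorem}\label{general}
Let $G$ and $H$ be finite groups and let $\phi:\Lambda(G)\to\Lambda(H)$ be an isomorphism of directed graphs. Then the following hold:
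\begin{enumerate}
\item $|F_i(G)|=|F_i(H)|$ for every $i\geq 1$, and so $|R(G)|=|R(H)|$;
\item $\phi$ maps every system normalizer of $G$ onto a system normalizer of $H$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{hall}
If $G$ is soluble and $\Gamma(G)\cong\Gamma(H)$, then $G$ and $H$ have the same number of Hall $p'$-subgroups for every prime $p$. In particular $G$ is $p$-nilpotent if and only if $H$ is.
\end{corollary}

On the other hand, the Engel graph determines neither the derived length nor supersolubility (see Section \ref{sec:ex}).

The difficulty is that a graph isomorphism need not respect cosets, so we cannot argue by induction on $G/F(G)$. Nor are subgroups easy to locate in the graph: the in-neighbours of a vertex need not form a subgroup, and two elements joined in both directions may generate $S_8$ \cite{ccnn}. We first construct a supply of subgroups which every graph isomorphism must send to subgroups. A counting argument, combined with the Baer--Suzuki theorem, then shows that the normalizer $K$ of a Carter subgroup of $F_2(G)$ is one of them. Since $K/F(K)\cong G/F_2(G)$ and $\Lambda(K)$ is an induced subgraph of $\Lambda(G)$, the induction can proceed inside $K$. The classification of finite simple groups is not used.

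Section \ref{sec:prel} contains preliminary lemmas, and the subgroups just mentioned are constructed in Section \ref{sec:vis}. We prove Theorem \ref{general} in Section \ref{sec:gen}, and Theorem \ref{main} and Corollary \ref{hall} in Section \ref{sec:main}. Section \ref{sec:ex} gives some examples and open questions.

\section{Preliminary results}\label{sec:prel}

All groups are finite and $[x,y]=x^{-1}y^{-1}xy$. For $Y\subseteq G$ and $N\leq G$ we put
$$E(Y)=\{x\in G\mid x\mapsto y \text{ for all } y\in Y\},\qquad E_N(Y)=N\cap E(Y),$$
and we write $E(y)$ for $E(\{y\})$. The $p$-part and the $p'$-part of an element $y$ are denoted by $y_p$ and $y_{p'}$, and similarly for a nilpotent subgroup. Note that $N_G(X)\subseteq E(X)$ whenever $X$ is a nilpotent subgroup.

Besides Baer's theorem we use the following classical facts. A soluble group has Carter subgroups, that is, self-normalizing nilpotent subgroups. They are conjugate, they are maximal nilpotent subgroups, and they cover every nilpotent quotient \cite[Section 9.5]{rob}. The Sylow systems of a soluble group are conjugate \cite[Section 9.2]{rob}. Finally, by the Baer--Suzuki theorem \cite[Theorem 3.8.2]{gor}, if $\gen{y,y^g}$ is a $q$-group for every $g\in G$, then $y\in O_q(G)$.

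Part (2) of the first lemma is taken from \cite[Section 5]{dln}.

\begin{lemma}\label{easy}
Let $x,y\in G$.
\begin{enumerate}
\item $x\mapsto y$ if and only if $(y^{-1})^x\mapsto y$.
\item If $y\in K\leq G$ and $y^g\in K$ implies $g\in K$, then $E(y)\subseteq K$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $[x,y]=(y^{-1})^xy$, so $[x,{}_{n+1}y]=[(y^{-1})^x,{}_ny]^y$ for $n\geq1$. This gives (1). In (2), $[g,y]\in K$ implies $y^g\in K$ and hence $g\in K$. So if some $[x,{}_ny]$ lies in $K$, then so does $x$.
\end{proof}

The next lemma is a form of the Fitting decomposition.

\begin{lemma}\label{fit}
Let $N$ be a nilpotent normal subgroup of $G$, let $y\in G$ and put $B=E_N(y)$.
\begin{enumerate}
\item $B=\prod_pC_{O_p(N)}(y_{p'})$. In particular $B$ is a subgroup normalized by $y$.
\item $\gen yB$ is nilpotent, and $E_N(y^{-1})=E_N(yb)=B$ for all $b\in B$.
\item The coset $yN$ is the disjoint union of the sets $(yB)^f$, where $f$ runs over a right transversal of $B$ in $N$.
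\item If $X\leq G$ is nilpotent, then $XE_N(X)$ is a nilpotent subgroup, and $\{x\in X\mid f\mapsto x\}$ is a subgroup for every $f\in N$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a nilpotent subgroup $X$ set $C(X)=\prod_pC_{O_p(N)}(X_{p'})$. The $p$-groups $X_pC_{O_p(N)}(X_{p'})$ commute pairwise, so $XC(X)$ is nilpotent. Let $C=C(\gen y)$. We claim:
$$(*)\qquad \text{if } f\in N \text{ and } yC\cap(yC)^f\neq\emptyset, \text{ then } f\in C.$$
Indeed, fix a prime $p$. Modulo $O_{p'}(N)$, every element of $yC$ has $p'$-part $y_{p'}$, so $f$ centralizes $y_{p'}$ modulo $O_{p'}(N)$. Hence $[y_{p'},f_p]\in O_p(N)\cap O_{p'}(N)=1$, and $(*)$ follows.

Let $b\in C$ and $f\in N$. If $[f,yb]\in C$, then $(yb)^f\in yC$, and so $f\in C$. It follows that $E_N(yb)\subseteq C$. The reverse inclusion holds because $\gen yC$ is nilpotent. This proves (1) and (2). By $(*)$ the $|N:B|$ sets in (3) are disjoint, and each has $|B|$ elements, so they cover $yN$. Finally (1) gives $E_N(X)=C(X)$, and it shows that $f\mapsto x$ if and only if $x_{p'}$ centralizes $f_p$ for all $p$. As taking $p'$-parts is an endomorphism of $X$, we obtain (4).
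\end{proof}

\begin{lemma}\label{syl}
Let $N$ be a nilpotent normal $q'$-subgroup of $G$ and let $Q$ be a $q$-subgroup with $QN\nn G$. Then $E(Q)=N_G(Q)$. In particular this holds when $Q$ is a Sylow $q$-subgroup of $F_2(G)$.
\end{lemma}

\begin{proof}
Put $K=N_G(Q)$, so that $K\subseteq E(Q)$ and $G=KN$. Let $x\in E(Q)$. We prove that $x\in K$ by induction on $|G|$, and we may assume $K\neq G$. Let $V\leq N$ be a minimal normal subgroup of $G$. The normalizer of $QV/V$ in $G/V$ is $KV/V$, so $x\in KV$ by induction. If $KV\neq G$, we apply induction to $KV$ with $V$ in place of $N$. So assume $G=KV$; then $K\cap V=1$. The subgroup $C_Q(V)$ is normal in $G$, and if it is non-trivial we conclude by induction in $G/C_Q(V)$. Thus we may assume that $Q$ acts faithfully on $V$. Then $A=Z(Q)$ is normal in $K$ and $C_V(A)=1$.

Write $x=kv$ with $k\in K$ and $v\in V$. Let $y\in A$ and put $a=(y^{-1})^k\in A$. By Lemma \ref{easy}(1) we have $a^v\mapsto y$. Since $[a^v,y]=[[a,v],y]$, it follows that $[a,v]\in E_V(y)=C_V(y)$. In additive notation,
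$$v(1-a)(1-y)=0.$$
After extending scalars, $V$ is a direct sum of eigenspaces for non-trivial characters of $A$. If $v$ has a non-zero component for the character $\chi$, then every $y\in A$ satisfies $\chi(y)=1$ or $\chi(y^k)=1$. This is impossible, as $A$ is not the union of two proper subgroups. Hence $v=0$ and $x\in K$.

For the last statement take $N=O_{q'}(F(G))$.
\end{proof}

\section{Visible subgroups}\label{sec:vis}

Let $F=F(G)$. For $B\leq F$ put
$$\CC_B=\{y\in G\mid E_F(y)=B\}.$$
A \emph{cell} of $G$ is a weakly connected component of the subgraph of $\Lambda(G)$ induced on one of the sets $\CC_B$. The cells partition $G$, and $G$ permutes them by conjugation. We denote by $\Omega(y)$ the cell containing $y$ and by $S(y)$ its stabilizer in $G$. We call $y$ an \emph{apex} of its cell if $x\mapsto y$ for all $x\in\Omega(y)$.

Let $B=E_F(y)$. By Lemma \ref{fit}(2), $\Omega(y)$ contains $y^{-1}$ and $yB$. An element $g$ lies in $S(y)$ as soon as $y^g\in\Omega(y)$, and it follows easily that
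$$\Omega(y)\cup B\subseteq S(y)\leq N_G(B).$$

Cells and apices are defined in terms of the graph alone. The next result shows that the same is true of the stabilizer of a cell that has an apex.

\begin{proposition}\label{cell}
Let $\Omega\subseteq\CC_B$ be a cell, with stabilizer $S$, and suppose that the set $\Sigma$ of apices of $\Omega$ is not empty. Then $S=E(\Sigma)$ and $S\cap F=B$.
\end{proposition}

\begin{proof}
Let $y\in\Sigma$. If $g\in S$, then $(y^{-1})^g\in\Omega\subseteq E(y)$, so $g\mapsto y$ by Lemma \ref{easy}(1). Hence $S\subseteq E(\Sigma)$ and $S\cap F=B$. Moreover, let $g\in S$ and $b\in B$. As $B\nn S$, we have $[g,{}_nyb]\in B=E_F(yb)$ for large $n$, and so $g\mapsto yb$. Since $\Omega\subseteq S$, this shows that $yB\subseteq\Sigma$.

Now let $x\in E(\Sigma)$. For large $i$ we have
$$(*_i)\qquad [x,{}_iyb]\in S\quad\text{for all } b\in B,$$
because all these commutators are trivial. We show that $(*_{i+1})$ implies $(*_i)$. This will give $(*_0)$, which says that $x\in S$.

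Assume $(*_{i+1})$ and put
$$g_b=[x,{}_iyb],\qquad u_b=(yb)^{g_b}=yb\,[x,{}_{i+1}yb]^{-1}\in S.$$
Let $g=[x,{}_iy]$ and $u=y^g$ be the elements corresponding to $b=1$. Each $g_b$ lies in $gF$, so each $u_b$ lies in $S\cap uF=uB$.

By Lemma \ref{fit}(3), every element of $uF=(yF)^g$ is $F$-conjugate to some $(yb)^g$, and therefore to some $u_b$. Thus the $F$-conjugates of $uB$ cover $uF$. Since $u$ normalizes $B$, the set $uB$ is invariant under conjugation by $B$. So $uF$ is covered by the $|F:B|$ sets $(uB)^f$, with $f$ in a right transversal of $B$ in $F$. Comparing cardinalities, these sets are pairwise disjoint.

Fix $b\in B$. If $f\in F$ and $[f,u_b]\in B$, then $u_b^f\in uB\cap(uB)^f$, and so $f\in B$. It follows that $E_F(u_b)\leq B$. But $E_F(u_b)=E_F(yb)^{g_b}=B^{g_b}$ has the same order as $B$, so $u_b\in\CC_B$. Also $u_b\in S\subseteq E(y)$, and hence $u_b\in\Omega$. Thus $g_b$ conjugates $yb\in\Omega$ into $\Omega$, which means that $g_b\in S$. This proves $(*_i)$.
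\end{proof}

\begin{lemma}\label{apex}
Every $z\in F_2(G)$ is an apex of its cell.
\end{lemma}

\begin{proof}
Put $B=E_F(z)$, $N=N_G(B)$, $U=N\cap F$ and $L=N\cap F_2(G)$. Then $\CC_B\subseteq N$, the subgroups $U$ and $L$ are normal in $N$, and $L/U$ is nilpotent. Let $D/B$ be a Carter subgroup of $L/B$. As $DU=L$, the subgroup $D$ meets $zU$. By Lemma \ref{fit}(3), applied to $U\nn N$, some $U$-conjugate of $D$ meets $zB$. So we may assume that $z\in D$.

Let $K=N_N(D)$. The Frattini argument gives $N=KU$. If $x\in K$, then $[x,{}_nz]\in B$ for some $n$, since $D/B$ is nilpotent, and so $x\mapsto z$. Thus $K\subseteq E(z)$, and in particular $K\cap U=B$.

Let $y\in\CC_B$ and write $K\cap yU=y_0B$. The element $y_0$ is $U$-conjugate to an element of $yB$, so $E_U(y_0)=B$. By Lemma \ref{fit}(3), there is exactly one coset $Bf$, with $f\in U$, such that $y\in(y_0B)^f=K^f\cap yU$. In other words, $y$ fixes exactly one point in the action of $N$ on the right cosets of $K$. Apply Lemma \ref{easy}(2) in $N$ to the stabilizer of this point: every $x\in\CC_B$ with $x\mapsto y$ fixes the same point. Therefore all the elements of a cell in $\CC_B$ have the same fixed point. Since $z\in K$, we conclude that $\Omega(z)\subseteq K\subseteq E(z)$.
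\end{proof}

We say that a subgroup $M$ of $G$ is \emph{visible} if $\phi(M)$ is a subgroup of $H$ for every finite group $H$ and every isomorphism $\phi:\Lambda(G)\to\Lambda(H)$. In that case $\phi$ restricts to an isomorphism $\Lambda(M)\to\Lambda(\phi(M))$.

\begin{lemma}\label{vis}
\begin{enumerate}
\item Intersections and conjugates of visible subgroups are visible. If $M$ is visible in $G$ and $M_1$ is visible in $M$, then $M_1$ is visible in $G$.
\item $F(G)$ is visible, and $\phi(F(G))=F(H)$ for every isomorphism $\phi:\Lambda(G)\to\Lambda(H)$.
\item If $z\in F_2(G)\setminus F(G)$, then $S(z)$ is a proper visible subgroup.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear, since conjugations are automorphisms of $\Lambda(G)$, and (2) is Baer's theorem. By (2), $\phi$ maps cells onto cells and apices to apices. So Lemma \ref{apex} and Proposition \ref{cell}, the latter applied in both $G$ and $H$, give $\phi(S(z))=S(\phi(z))$. The subgroup $\gen zF$ is subnormal in $G$ and is not contained in $F$, so it is not nilpotent. Hence $S(z)\cap F=E_F(z)\neq F$.
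\end{proof}

\begin{lemma}\label{hull}
Let $Q$ be a Sylow $q$-subgroup of $F_2(G)$ and put $K=N_G(Q)$ and $B=K\cap F$. For every $q$-subgroup $P\geq Q$ there is a visible subgroup $M$ with $PB\leq M\leq K$.
\end{lemma}

\begin{proof}
We have $Q=P\cap F_2(G)$, so $P\leq K$ and $PB$ is a subgroup. Let $M$ be the smallest visible subgroup containing $PB$, and suppose that $M\not\leq K$. Then $Q\not\leq F(M)$, for otherwise $Q=O_q(M)\cap F_2(G)$ would be normal in $M$.

The subgroup $Q(M\cap F)=M\cap QF$ is normal in $M$ and $M\cap F\leq F(M)$. Thus $QF(M)/F(M)$ is a normal $q$-subgroup of $M/F(M)$, and $Q\leq F_2(M)$. The $q$-group $P$ acts on the non-trivial $q$-group $Q/(Q\cap F(M))$, so there exists $z\in Q\setminus F(M)$ with
$$[z,P]\leq Q\cap F(M)\leq O_q(M)\leq E_{F(M)}(z).$$
Let $\Omega$ be the cell of $z$ in the group $M$ and let $S$ be its stabilizer in $M$. For $g\in P$ we have $z^g\in zE_{F(M)}(z)\subseteq\Omega$, so $P\leq S$. Also $B\leq F(M)$ and $B\leq K\subseteq E(z)$, so $B\leq E_{F(M)}(z)\leq S$. By Lemma \ref{vis}, $S$ is visible in $G$ and is properly contained in $M$. This contradicts the choice of $M$.
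\end{proof}

\section{Proof of Theorem \ref{general}}\label{sec:gen}

The following lemma will allow us to count the $F(G)$-conjugacy classes in a family of $q$-subgroups without knowing which members of the family are conjugate.

\begin{lemma}\label{count}
Let $F=F(G)$ and let $S$ and $T$ be $q$-subgroups of $G$ containing $O_q(G)$. Consider the sum
$$\sum_{S_1}\frac{|N_F(S_1)\cap N_F(T)|}{|N_F(T)|}$$
over the $F$-conjugates $S_1$ of $S$ such that $\gen{S_1,T}$ is a $q$-group. This sum is $1$ if $\gen{S,T}F/F$ is a $q$-group, and is $0$ otherwise.
\end{lemma}

\begin{proof}
In the second case the sum is empty. In the first case put $W=\gen{S,T}F$ and $N=O_{q'}(F)$. Then $W=N\rtimes P$ for a Sylow $q$-subgroup $P$ of $W$ containing $T$. The $F$-conjugates of $S$ are the Sylow $q$-subgroups of $SF=SN$. Hence the subgroups $S_1$ occurring in the sum are the intersections $P_1\cap SF$, where $P_1$ is a Sylow $q$-subgroup of $W$ containing $T$.

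Write $P_1=P^c$ with $c\in N$. For $t\in T$ we have $t^{c^{-1}}\in P\cap tN=\{t\}$, so $c$ centralizes $T$. Thus the subgroups $S_1$ form a single orbit under $N_F(T)$, and each summand is the reciprocal of the length of this orbit.
\end{proof}

\begin{proposition}\label{key}
Let $\phi:\Lambda(G)\to\Lambda(H)$ be an isomorphism and let $Q$ be a Sylow $q$-subgroup of $F_2(G)$. Then $F_2(H)$ has a Sylow $q$-subgroup $Q^*$ with $|Q^*|=|Q|$ and $\phi(N_G(Q))=N_H(Q^*)$. In particular $N_G(Q)$ is visible.
\end{proposition}

\begin{proof}
Put $F=F(G)$, $K=N_G(Q)$ and $B=K\cap F$. Then $G=KF$ and $O_q(G)\leq B$. We divide the proof into four steps.

\medskip
\noindent\emph{Step 1. There is a visible nilpotent subgroup $D\nn K$ with $D_q=Q$ and $D\cap F=B$.}

Let $D$ be the smallest visible subgroup containing $QB$. By Lemma \ref{hull} we have $D\leq K$, and so $D\cap F=B$. Since $QB\nn K$, the uniqueness of $D$ gives $D\nn K$. Both $Q$ and $B$ are nilpotent normal subgroups of $D$, so $QB\leq F(D)$. As $F(D)$ is visible, $D=F(D)$ is nilpotent. Finally $DF/F$ is normal in $G/F$, so $D\leq F_2(G)$ and $D_q=Q$.

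\medskip
Let $\XX(H)$ be the set of the images of $D$ under all the isomorphisms $\Lambda(G)\to\Lambda(H)$, and define $\XX(G)$ in the same way. Each of these sets is invariant under conjugation, and $\phi$ maps $\XX(G)$ bijectively onto $\XX(H)$. The next step applies to $G$ as well as to $H$.

\medskip
\noindent\emph{Step 2. Every $X\in\XX(H)$ is a nilpotent subgroup containing $O_q(H)$, and $N_{F(H)}(X_q)=X\cap F(H)$ has order $|B|$.}

Write $X=\psi(D)$ for an isomorphism $\psi$. Then $X$ is a subgroup and $X=F(X)$ by Lemma \ref{vis}(2). The subgroup $X\cap F(H)=\psi(B)$ has $q'$-index in $F(H)$, so it contains $O_q(H)$. Clearly it normalizes $X_q$.

Conversely, let $f\in F(H)$ normalize $X_q$. By Lemma \ref{fit}(4), the sets
$$\{y\in X\mid f\mapsto y\}\quad\text{and}\quad\{y\in D\mid\psi^{-1}(f)\mapsto y\}$$
are subgroups, and they have the same order. The first contains $X_q$, so the second contains $Q$. By Lemma \ref{syl}, $\psi^{-1}(f)\in E_F(Q)=B$. Hence $f\in X$.

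\medskip
Put $D^*=\phi(D)$ and let $Q^*$ be its Sylow $q$-subgroup. Note that $|Q^*|=|Q|$.

\medskip
\noindent\emph{Step 3. We have $Q^*\leq F_2(H)$.}

By Step 2, the subgroups $X$ and $X_q$ have the same normalizer in $F(H)$, for every $X\in\XX(H)$. So the $F(H)$-orbits of $X$ and of $X_q$ correspond bijectively, and both have length $|F:B|$. In particular the number $c$ of $F$-orbits on $\XX(G)$ is also the number of $F(H)$-orbits on $\XX(H)$.

For $Y\in\XX(H)$ define
$$s(Y)=\frac1{|B|}\sum_X|X\cap Y\cap F(H)|,$$
where $X$ runs over the members of $\XX(H)$ such that $\gen{X_q,Y_q}$ is a $q$-group. Define $s$ on $\XX(G)$ in the same way. By Step 2 and Lemma \ref{count}, $s(Y)$ is the number of $F(H)$-orbits on $\XX(H)$ whose members $X$ have the property that $\gen{X_q,Y_q}F(H)/F(H)$ is a $q$-group. Since $QF/F$ is normal in $G/F$, the corresponding statement for $G$ gives $s(D)=c$.

We claim that $s(D^*)\geq s(D)$. Let $X\in\XX(G)$ be such that $P=\gen{X_q,Q}$ is a $q$-group, and put $X^*=\phi(X)$. By Lemma \ref{hull} there is a visible subgroup $M$ with $P\leq M\leq K$. Let $M^*=\phi(M)$. The subgroup $X^*\cap M^*=\phi(X\cap M)$ has $q'$-index in the nilpotent group $X^*$, so $X^*_q\leq M^*$. Similarly $Q\leq F(M)$, so $D^*\cap F(M^*)=\phi(D\cap F(M))$ has $q'$-index in $D^*$, and $Q^*\leq O_q(M^*)$. Therefore $\gen{X^*_q,Q^*}$ is a $q$-group. Since also
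$$|X^*\cap D^*\cap F(H)|=|X\cap D\cap F|,$$
every term of $s(D)$ occurs in $s(D^*)$, and the claim follows.

Thus $s(D^*)\geq c$, which means that every $F(H)$-orbit on $\XX(H)$ is counted by $s(D^*)$. All the conjugates of $D^*$ belong to $\XX(H)$, so $\gen{(Q^*)^h,Q^*}F(H)/F(H)$ is a $q$-group for every $h\in H$. By the Baer--Suzuki theorem, the image of $Q^*$ lies in $O_q(H/F(H))$.

\medskip
\noindent\emph{Step 4. Conclusion.}

By Step 3, the order of a Sylow $q$-subgroup of $F_2(H)$ is at least $|Q|$. Applying this to $\phi^{-1}$ gives the reverse inequality, so $Q^*$ is a Sylow $q$-subgroup of $F_2(H)$. Then $H=N_H(Q^*)F(H)$, and by Step 2
$$|N_H(Q^*)|=|H|\,|B|/|F(H)|=|K|.$$
On the other hand $K\subseteq E(D)$, so Lemma \ref{syl} gives
$$\phi(K)\subseteq E(D^*)\subseteq E(Q^*)=N_H(Q^*).$$
Hence $\phi(K)=N_H(Q^*)$.
\end{proof}

To set up the induction we need some standard properties of the Carter subgroups of $F_2(G)$. We include the short proofs.

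\begin{lemma}\label{carter}
Let $F=F(G)$, let $D$ be a Carter subgroup of $F_2(G)$ and put $K=N_G(D)$.
\begin{enumerate}
\item $G=KF$ and $K\cap F_2(G)=D=F(K)$. So $K/F(K)\cong G/F_2(G)$.
\item $E_F(D)\leq D$.
\item For each prime $q$, $Q_q=D_qO_q(G)$ is a Sylow $q$-subgroup of $F_2(G)$, and $K=\bigcap_qN_G(Q_q)$.
\item Every system normalizer of $K$ is a system normalizer of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $F_2(G)=DF$, so $G=KF$ by the Frattini argument. It follows that $F(K)F/F$ is normal in $G/F$, whence $D\leq F(K)\leq K\cap F_2(G)=D$. This proves (1). Part (2) follows from Lemma \ref{fit}(4) and the maximality of $D$.

The first assertion of (3) follows from $F_2(G)=DF$, and $K$ normalizes every $Q_q$. If $f\in F$ normalizes every $Q_q$, then $f_p$ centralizes $D_q$ whenever $p\neq q$. So $f\in E_F(D)\leq K$. As $G=KF$, this proves (3).

By (1) we have $R(K)=K\cap R(G)$ and $R(G)=R(K)F$. Let $\{S^{(p)}\}$ be a Sylow system of $R(K)$. Then the subgroups $T^{(p)}=S^{(p)}O_{p'}(F)$ form a Sylow system of $R(G)$, and $T^{(p)}\cap K=S^{(p)}$. So the two systems have the same normalizer in $K$. Moreover $Q_q\leq T^{(p)}$ for $p\neq q$, and hence $Q_q=F_2(G)\cap\bigcap_{p\neq q}T^{(p)}$. By (3), the normalizer of $\{T^{(p)}\}$ in $G$ is contained in $K$. This proves (4).
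\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
We argue by induction on $|G|$. By Lemma \ref{vis}(2) and Proposition \ref{key}, we have $|F_i(G)|=|F_i(H)|$ for $i=1,2$. If $F_2(G)=F(G)$, then $R(G)=F(G)$ and $R(H)=F(H)$. In this case $G$ and $H$ are their own system normalizers and the theorem holds. So assume $F_2(G)\neq F(G)$.

Let $F$, $D$ and $K$ be as in Lemma \ref{carter}; then $K\neq G$. By Lemma \ref{carter}(3) and Proposition \ref{key}, $K$ is visible. So $K^*=\phi(K)$ is a subgroup of $H$, and $D^*=\phi(D)=F(K^*)$. Since $K^*\cap F(H)=\phi(K\cap F)$, we have $|K^*F(H)|=|KF|=|H|$. Thus $H=K^*F(H)$, and consequently $D^*\leq F_2(H)$. In the same way
$$|D^*F(H)|=|DF|=|F_2(G)|=|F_2(H)|,$$
so $F_2(H)=D^*F(H)$. Moreover, by Lemma \ref{carter}(2),
$$N_{F(H)}(D^*)\subseteq E_{F(H)}(D^*)=\phi(E_F(D))\subseteq D^*.$$
Therefore $D^*$ is a Carter subgroup of $F_2(H)$ and $K^*=N_H(D^*)$.

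Now apply the inductive hypothesis to the isomorphism $\Lambda(K)\to\Lambda(K^*)$ induced by $\phi$. By Lemma \ref{carter}(1), for every $i\geq1$,
$$|G:F_{i+1}(G)|=|K:F_i(K)|=|K^*:F_i(K^*)|=|H:F_{i+1}(H)|.$$
This proves (1). Also, $\phi$ maps a system normalizer of $K$ onto one of $K^*$. By Lemma \ref{carter}(4), these are system normalizers of $G$ and of $H$. The system normalizers of $G$ are conjugate, so we obtain (2) by composing $\phi$ with inner automorphisms of $G$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

The hypercenter has been deleted from $\Gamma(G)$, and it remains to recover its order.

\begin{proposition}\label{order}
If $G$ is soluble and not nilpotent and $\Gamma(G)\cong\Gamma(H)$, then $|G|=|H|$.
\end{proposition}

\begin{proof}
Let $\phi:\Gamma(G)\to\Gamma(H)$ be an isomorphism. Put $Z=Z_\infty(G)$ and $\delta=|Z_\infty(H)|-|Z|$; we must show that $\delta=0$. For a subset $X$ of $G$ containing $Z$, define
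$$\widetilde X=\phi(X\setminus Z)\cup Z_\infty(H),$$
so that $|\widetilde X|=|X|+\delta$. Choose a subgroup $M\geq Z$ minimal subject to the conditions that $M$ is not nilpotent and $\widetilde M$ is a subgroup of $H$. This is possible because $G$ satisfies both conditions. From now on, cells and their stabilizers are taken in $M$ and in $\widetilde M$, and $F=F(M)$.

Hypercentral elements are joined in both directions to all vertices. Hence $\widetilde F=F(\widetilde M)$, and $\widetilde{E_M(Y)}=E_{\widetilde M}(\phi(Y))$ for all $Y\subseteq M\setminus Z$. So, for $y\in M$ with $E_F(y)\neq F$, the map $\phi$ sends the cell of $y$ onto the cell of $\phi(y)$ and preserves apices. If $y\in F_2(M)\setminus F$, then Proposition \ref{cell} and Lemma \ref{apex} give $\widetilde{S(y)}=S(\phi(y))$, and $S(y)\neq M$ by Lemma \ref{vis}(3). By the minimality of $M$,
$$(*)\qquad S(y)\text{ is nilpotent for every } y\in F_2(M)\setminus F.$$

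We first determine the structure of $M$. As $M$ is soluble and not nilpotent, $F_2(M)\neq F$. Let $D$ be a Carter subgroup of $F_2(M)$ and put $B=D\cap F$. Note that $B\leq E_F(x)$ for all $x\in D$. Choose $z\in D\setminus B$ with $[z,D]\leq B$. For $x\in D$ we have $z^x\in zB\subseteq\Omega(z)$ and $x^z\in xB\subseteq\Omega(x)$. Thus $D\leq S(z)$ and $z\in S(x)$.

By $(*)$ and the maximality of $D$, we have $S(z)\cap F_2(M)=D$, and so $E_F(z)=B$. If $x\in D\setminus B$, then the nilpotent group $S(x)$ contains $z$ and $E_F(x)$, so $E_F(x)\leq E_F(z)=B$. Hence $D\setminus B\subseteq\CC_B$, and since $D$ is nilpotent, $D\setminus B\subseteq\Omega(z)$. It follows that $N_M(D)\leq S(z)$ is nilpotent. As $M=N_M(D)F$, we get $M=F_2(M)$, and then $S(z)=D$ and $\Omega(z)=D\setminus B$. By Lemma \ref{fit}(3), $M\setminus F$ is the disjoint union of the $n=|F:B|>1$ conjugates of the cell $D\setminus B$ under $F$.

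Consequently $\widetilde M\setminus\widetilde F$ is the disjoint union of $n$ cells $\Omega_1,\dots,\Omega_n$ of the form $\Omega_i=D_i\setminus B_i$. Here $D_i$ is the stabilizer of $\Omega_i$, and $B_i=D_i\cap\widetilde F$ has order $|B|+\delta$ and equals $E_{\widetilde F}(y)$ for all $y\in\Omega_i$. Put $A=\widetilde M/\widetilde F$ and let $A_i\neq1$ be the image of $D_i$ in $A$. The image of $\Omega_i$ is $A_i\setminus\{1\}$.

By Lemma \ref{fit}(3), the $\widetilde F$-conjugates of $\Omega_i$ cover $\Omega_i\widetilde F$. So two of the cells have the same image in $A$ if they are $\widetilde F$-conjugate, and have disjoint images otherwise. In particular the stabilizer of $A_i\setminus\{1\}$ in $A$ is $A_i$, and the $A$-conjugates of this set cover exactly
$$|A|-|A:A_i|\geq|A|/2$$
non-trivial elements of $A$. There is therefore only one conjugacy class of such sets. It must cover $A\setminus\{1\}$, which forces $A_i=A$. Hence all the cells $\Omega_i$ are $\widetilde F$-conjugate, and
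$$\frac{|F|}{|B|}=n=|\widetilde F:B_1|=\frac{|F|+\delta}{|B|+\delta}.$$
Since $n>1$, this gives $\delta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $G$ is nilpotent, then $\Gamma(G)$ has no vertices, and so $H=Z_\infty(H)$ is nilpotent. Otherwise $|G|=|H|$ by Proposition \ref{order}, and therefore $\Lambda(G)\cong\Lambda(H)$. By Theorem \ref{general}(1), $F_i(G)=G$ if and only if $F_i(H)=H$. Thus $H$ is soluble and has the same Fitting height as $G$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{hall}]
We may assume that $G$ is not nilpotent. By Theorems \ref{main} and \ref{general}(2), $H$ is soluble and the system normalizers of $G$ and $H$ have the same index. This index is the number of Sylow systems, that is $\prod_pn_p$, where $n_p$ is the number of Hall $p'$-subgroups. Each $n_p$ is a power of $p$, so it is determined by the product.
\end{proof}

\section{Some examples}\label{sec:ex}

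\subsection{In-neighbours of a vertex}
In Proposition \ref{cell} the set $\Sigma$ cannot be replaced by a single apex. Let $G=V\rtimes D_8$, where $D_8$ acts on $V=\mathbb F_3^2$ by monomial matrices, and let $z=\operatorname{diag}(1,-1)$. Here $G=F_2(G)$, so $z$ is an apex. Consider $x=kv$ with $k\in D_8$ and $v\in V$. If $k$ commutes with $z$, then $x\mapsto z$ if and only if $v\in C_V(z)$. If it does not, then $[x,z]$ is an involution inverted by $z$, and $x\mapsto z$ for every $v$. Thus $|E(z)|=4\cdot3+4\cdot9=48$, which does not divide $|G|=72$. The cell of $z$ is $zC_V(z)$, and its stabilizer has order $12$.

\subsection{Properties that are not determined}
Let $G$ be a Frobenius group with kernel $N$ and nilpotent complement $C$. By Lemma \ref{easy}(2), $x\mapsto y$ if and only if $y\in N$ or $x$ and $y$ lie in a common conjugate of $C$. So $\Lambda(G)$ depends only on $|N|$ and $|C|$. Take $N=\mathbb F_{17}^2$, and let $C$ be either the group of scalars of order $8$ or a quaternion subgroup of order $8$ of $\operatorname{SL}(2,17)$. The two resulting groups have isomorphic Engel graphs. The first is supersoluble and metabelian, while the second is neither. Hence the Engel graph does not determine the derived length, supersolubility, or the orders of the chief factors.

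\subsection{Open questions}
Our induction stops when the soluble radical is nilpotent, so beyond $|G/R(G)|$ it gives no information on the non-abelian composition factors. If $G$ is a non-abelian simple group and $\Lambda(H)\cong\Lambda(G)$, then $|H|=|G|$ and $R(H)=1$, but we do not know whether $H\cong G$. We also do not know whether Proposition \ref{order} holds for insoluble groups, or whether the undirected Engel graph determines solubility.

\end{document}
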